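\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
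\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Independence of the higher octahedral axioms]{Iterated extensions and the independence of the higher octahedral axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Triangulated category, higher triangulation, octahedral axiom, category of extensions, preprojective algebra}
\subjclass[2020]{Primary 18G80; Secondary 16G20, 16G70, 51A25}

\begin{abstract}
Verdier's axioms for a triangulated category govern the cones of one morphism and of two composable morphisms. Maltsiniotis and K\"unzer formulated axioms for longer chains, and these hold whenever the category has a model. We prove that they do not follow from those of Verdier. Over every field, we construct a linear triangulated category that has a triangulation of order $4$ but none of order $5$.

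Our examples are obtained by twisting the perfect complexes over the dual numbers along a square-zero extension $R$ of the ground field. The result always has order $4$. Order $5$ forces $R$ to be commutative, and order $6$ is equivalent to the extension being split. We also find a finite chain of morphisms that has no diagram of cones with distinguished Mayer--Vietoris triangles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\emph{Triangulated categories} are a common language for algebra, geometry and topology. Their axioms were distilled from examples, and the examples are known to satisfy more than the axioms demand. It matters how much more. A property that follows from the axioms is available everywhere, whereas one that does not must be carried along as extra structure.

A convenient way into this question is the \emph{category of extensions}, through which Bennett-Tennenhaus--Haugland--Sand\o y--Shah \cite{BHSS} study extriangulated and $n$-exangulated categories \cite{NP,HLN}. A realisation attaches a conflation to each object of that category, and axiom (R0) of \cite{HLN} extends each of its morphisms to a morphism of conflations. In a triangulated category an extension is just a morphism $C\to\Sigma A$. The two requirements then say that cones exist and that commutative squares extend to morphisms of triangles.

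Can \emph{iterated} extensions be realised in the same way? The input is now a chain $F_1\to\cdots\to F_n$. The output should be a diagram, called an \emph{$n$-triangle}, that contains a cone of every composite $F_i\to F_j$. For $n=3$ this is Verdier's octahedron. Be\u{\i}linson--Bernstein--Deligne \cite[1.1.13, 1.1.14]{BBD} drew attention to the diagrams for larger $n$, and to the additional distinguished triangles found in the octahedra of a derived category. Maltsiniotis \cite{Mal} and K\"unzer \cite{Kun07} turned these observations into axioms. Following Balmer \cite{Bal}, one says that a triangulated category is \emph{of order $N$} if, for $n\leq N$, it has a class of distinguished $n$-triangles such that every chain extends to one of them and every morphism of chains extends as well (see Definition~\ref{def:order}). Balmer used this structure to triangulate categories of modules over separable monads. Algebraic and topological triangulated categories are of order $N$ for all $N$; see \cite{Mal,Kun07,GS}.

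The step below Verdier's axioms was settled only recently. Chen--Ivanov--Liu--Lu--Sosnilo--Zhang \cite{CILLSZ} showed that the octahedral axiom is independent of the other axioms; see also \cite{HL,DM2}, and \cite{HHZ} for $(n+2)$-angulated categories. Above Verdier's axioms, K\"unzer \cite{Kun09} found non-isomorphic octahedra on one base, which shows that the distinguished class has to be chosen. Several triangulated categories without models are also known \cite{MSS,RVdB,DM1,HL,Zha}. To our knowledge, however, no triangulated category has been shown to violate any of the higher axioms. Our main result is that they can fail, and that the hierarchy does not stabilise at the octahedron.

\begin{thmx}[See Example~\ref{ex:star}]
\label{thmx:A}
For every field $k$, there is a $k$-linear Krull--Schmidt triangulated category that is of order $4$ but not of order $5$.
\end{thmx}

The example belongs to a family. Let $K$ be a field, and let $R\to K$ be a surjection of rings whose kernel is generated by a central element $\eps\neq0$ with $\eps^2=0$. In the category of perfect complexes over $K[x]/(x^2)$, we replace the endomorphism ring of one indecomposable object and of its shifts by $R$. We call the result $\CT_R$; see Definition~\ref{def:twist}. The higher axioms for $\CT_R$ turn out to measure the ring $R$.

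\begin{thmx}[See Theorems~\ref{thm:four}, \ref{thm:five} and \ref{thm:six}]
\label{thmx:B}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The category $\CT_R$ is triangulated and of order $4$.
\item If $\CT_R$ is of order $5$, then $R$ is commutative.
\item The category $\CT_R$ is of order $6$ if and only if the ring homomorphism $R\to K$ has a section. In that case it is of order $N$ for every $N$.
\end{enumerate}
\end{thmx}

Taking $R=\BZ/p^2$ gives a counterexample in which all groups of morphisms are finite. The thresholds in Theorem~\ref{thmx:B} come from representation theory. The multiplicities of the modified object in an $n$-triangle form a graded module over the preprojective algebra of type $\mathbb{A}_n$, and this module has to be lifted from $K$ to $R$. The algebra is representation-finite for $n\leq4$, tame for $n=5$ and wild for $n\geq6$. At $n=5$ a cross-ratio appears, and its lift must commute with scalars. At $n=6$ a whole projective plane must lift.

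The failures above concern the extension of morphisms. The existence of higher diagrams can fail too. Call an $n$-triangle \emph{cartesian} if all its Mayer--Vietoris triangles are distinguished (see Definition~\ref{def:cartesian}). This condition refers only to the triangulation, and not to a chosen class of $n$-triangles.

\begin{thmx}[See Theorem~\ref{thm:existence}]
\label{thmx:C}
Suppose that $R$ is not commutative, or that $R$ is finite and $R\to K$ has no section. Then some finite chain of morphisms in $\CT_R$ does not extend to a cartesian $n$-triangle.
\end{thmx}

Our construction has several ancestors. Exchanging $\mathbb{F}_2[x]/(x^2)$ for $\BZ/4$ underlies the example of Muro--Schwede--Strickland \cite{MSS}. Hochschild cocycles on a function field were used by Rizzardo--Van den Bergh \cite{RVdB}. Almost vanishing endomorphisms, in the sense of Linckelmann \cite{Lin}, are used to perturb triangulations in \cite{CILLSZ}, although there the additive category stays the same. The recovery of a ring homomorphism from a projective plane is von Staudt's classical argument.

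Section~\ref{sec:prelim} recalls the higher axioms. Section~\ref{sec:twist} constructs $\CT_R$ with its triangulation of order $4$, and Section~\ref{sec:obstructions} contains the obstructions. Section~\ref{sec:examples} gives examples and records what we leave open. In particular, we do not decide whether every triangulated category is of order $3$ or $4$.

\medskip
\textbf{Conventions.}\; Modules are right modules. The notation $[Y\to Y']$ stands for a complex in degrees $-1$ and $0$. We write $\add Y$ for the category of summands of finite direct sums of copies of $Y$, and $\rad$ for the radical of a Krull--Schmidt category.

\section{Preliminaries on higher triangulations}
\label{sec:prelim}

In this section $\CC$ is an additive category with an automorphism $\Sigma$. Our account follows \cite{Mal} and \cite[Sec.~5]{Bal}.

\begin{defn}
\label{def:n-triangle}
For $n\geq0$, the \emph{strip} is the set
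\[
\BS_n=\{(i,j)\in\BZ^2\mid i\leq j\leq i+n+1\}
\]
with the componentwise order. Its \emph{boundary} consists of the points with $j=i$ or $j=i+n+1$. Put $\sigma(i,j)=(j,i+n+1)$. An \emph{$n$-triangle} is a functor $F\colon\BS_n\to\CC$ that vanishes on the boundary and satisfies $F\sigma=\Sigma F$. A \emph{morphism} of $n$-triangles is a natural transformation $\theta$ with $\theta\sigma=\Sigma\theta$. The \emph{base} of $F$ is the chain $F_1\to\cdots\to F_n$, where $F_j=F(0,j)$.
\end{defn}

Thus a $2$-triangle is a sequence $F_1\to F_2\to F(1,2)\to\Sigma F_1$ in which consecutive composites vanish.

An \emph{operator} from $m$ to $n$ is an order-preserving map $f\colon\BZ\to\BZ$ with $f(i+m+1)=f(i)+n+1$. It turns an $n$-triangle $F$ into the $m$-triangle given by $f^*F(i,j)=F(f(i),f(j))$. Injective operators give the \emph{faces} of $F$, surjective ones give the \emph{degeneracies}, and bijective ones give the \emph{translates}. The \emph{symmetric} of $F$ is obtained from $F\sigma$ by changing the sign of each elementary arrow that raises a coordinate from $-1$ to $0$ modulo $n+1$. The placement of these signs plays no role below.

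\begin{defn}
\label{def:order}
Let $N\geq2$. A \emph{triangulation of order $N$} on $\CC$ consists of a class of \emph{distinguished} $n$-triangles for each $n\leq N$, subject to the following axioms.
\begin{enumerate}[label=\textup{(HT\arabic*)},leftmargin=48pt]
\item\label{HT1} Distinguished $n$-triangles are closed under isomorphisms and under operators. An $n$-triangle is distinguished if and only if its symmetric is.
\item\label{HT2} Every chain $F_1\to\cdots\to F_n$ is the base of a distinguished $n$-triangle.
\item\label{HT3} Every morphism between the bases of two distinguished $n$-triangles extends to a morphism of $n$-triangles.
\end{enumerate}
A triangulated category is \emph{of order $N$} if it has a triangulation of order $N$ whose distinguished $2$-triangles are its distinguished triangles.
\end{defn}

A triangulation of order $2$ is a pretriangulation, that is, it satisfies Verdier's axioms except possibly the octahedral one. If it extends to order $3$, then the octahedral axiom holds, because the four faces of a distinguished $3$-triangle form an octahedron. If $F$ is a distinguished $n$-triangle, then its faces include the distinguished triangles
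\begin{equation}
\label{eq:face}
F_i\longrightarrow F_j\longrightarrow F(i,j)\longrightarrow\Sigma F_i\qquad(0<i<j\leq n).
\end{equation}

\begin{prop}[See \cite{Mal}, \cite{Kun07}, {\cite[Sec.~13]{GS}}]
\label{prop:algebraic}
For an additive category $\CA$, the bounded homotopy category $\Kb(\CA)$ is of order $N$ for every $N$.
\end{prop}

\begin{defn}
\label{def:cartesian}
An $n$-triangle $F$ in a triangulated category is \emph{cartesian} if, whenever $i\leq i'\leq j\leq j'\leq i+n+1$, the \emph{Mayer--Vietoris triangle}
\begin{equation}
\label{eq:MV}
F(i,j)\xrightarrow{\binom{d}{d}}F(i',j)\oplus F(i,j')\xrightarrow{(-d\;\;d)}F(i',j')\xrightarrow{\;d\;}F(j,i+n+1)=\Sigma F(i,j)
\end{equation}
is distinguished. Here each $d$ denotes the relevant arrow of $F$.
\end{defn}

Taking $i=0$ and $i'=j$ shows that the triangles \eqref{eq:face} of a cartesian $n$-triangle are distinguished.

\begin{example}
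\label{ex:cones}
Let $G_1\to\cdots\to G_n$ be a sequence of chain maps, and let $C(i,j)$ be the mapping cone of $G_i\to G_j$. The induced chain maps between the cones form a commutative diagram. Its triangles \eqref{eq:MV} with $0<i\leq i'\leq j\leq j'\leq n$ are distinguished in the homotopy category, the third morphism being the composite $C(i',j')\to\Sigma G_{i'}\to\Sigma G_j\to\Sigma C(i,j)$. Indeed, using mapping cylinders we may assume that the given maps are degreewise split monomorphisms. The triangle then comes from the degreewise split exact sequence
\[
0\to G_j/G_i\to G_j/G_{i'}\oplus G_{j'}/G_i\to G_{j'}/G_{i'}\to0.
\]
This sequence maps to $0\to G_j/G_i\to G_{j'}/G_i\to G_{j'}/G_j\to0$, which identifies the connecting morphism.
\end{example}

\section{The twisted category and a triangulation of order \texorpdfstring{$4$}{4}}
\label{sec:twist}

The aim of this section is Theorem~\ref{thm:four}. We define $\CT_R$ in Subsection~\ref{ss:def}, study lifts of diagrams of vector spaces in Subsection~\ref{ss:lifts}, and combine the two in Subsection~\ref{ss:four}.

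\begin{setup}
\label{setup:R}
From now on, $K$ is a field and $R\to K$ is a surjection of rings with kernel $\eps R$, where $\eps\neq0$ is central and $\eps^2=0$. We say that $R$ is \emph{split} if this surjection has a section that is a ring homomorphism. We put $\Lambda=K[x]/(x^2)$ and $\CT=\Kb(\proj\Lambda)$.
\end{setup}

A \emph{lift} of a finite-dimensional $K$-vector space $V$ is a free $R$-module $\wt V$ together with an isomorphism $\wt V/\eps\wt V\cong V$. A linear map $\psi\colon V\to V'$ gives an $R$-linear map
\[
\eps\psi\colon\wt V\longrightarrow V\xrightarrow{\;\psi\;}V'\cong\eps\wt V'\subseteq\wt V'.
\]
Any two lifts of the same linear map differ by $\eps\psi$ for a unique $\psi$. A lift of an isomorphism is an isomorphism.

\subsection{The twisted category}
\label{ss:def}

The category $\CT$ is Hom-finite and Krull--Schmidt. Consider the indecomposable objects $X=\Lambda$ and $E=[\Lambda\xrightarrow{x}\Lambda]$. Let $\iota\colon X\to E$ and $\pi\colon E\to\Sigma X$ be the canonical morphisms. Let $\iota'\colon E\to X$ and $\pi'\colon\Sigma X\to E$ be given by multiplication with $x$. Each of these four morphisms spans the space in which it lies, and there are no non-zero morphisms between $X$ and $\Sigma X$. Moreover,
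\[
\iota'\iota=x,\qquad\pi\pi'=x,\qquad\End(E)=K\oplus Kz,\quad\text{where }z=\pi'\pi\text{ and }z^2=0.
\]
The endomorphism $z$ is almost vanishing, in the following sense.

\begin{lem}
\label{lem:z}
We have $zr=0$ for every radical morphism $r$ ending at $E$, and $rz=0$ for every radical morphism $r$ starting at $E$.
\end{lem}

\begin{proof}
As $\Lambda$ is a symmetric algebra, the Serre functor of $\CT$ is the identity. Hence there are linear forms $\tr$ on the endomorphism spaces such that $(f,g)\mapsto\tr(fg)=\tr(gf)$ is a perfect pairing of $\CT(Y,Y')$ with $\CT(Y',Y)$. Let $r\colon Y\to E$ be radical. For each $g\colon E\to Y$ we have $rg\in Kz$, so $zrg=0$. Therefore $zr=0$. The other claim is dual.
\end{proof}

For $d\in\BZ$, put $V_d(Y)=\CT(\Sigma^dE,Y)/\rad(\Sigma^dE,Y)$. Its dimension is the multiplicity of $\Sigma^dE$ in $Y$, and its dual is $\CT(Y,\Sigma^dE)/\rad(Y,\Sigma^dE)$. Thus $V=\bigoplus_dV_d$ is an additive functor to finite-dimensional graded vector spaces, and $V_{d+1}(\Sigma Y)=V_d(Y)$.

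A graded linear map $\psi\colon V(Y)\to V(Y')$ is a sum of maps $V(f)V(g)$ with $g\colon Y\to\Sigma^dE$ and $f\colon\Sigma^dE\to Y'$. Let $\zeta(\psi)\in\CT(Y,Y')$ be the corresponding sum of the composites $f\circ\Sigma^dz\circ g$. This is well defined by Lemma~\ref{lem:z}. The map $\zeta$ is injective, is compatible with $\Sigma$, and satisfies
\begin{equation}
\label{eq:zeta}
V(\zeta(\psi))=0\qquad\text{and}\qquad f\,\zeta(\psi)\,g=\zeta\bigl(V(f)\,\psi\,V(g)\bigr).
\end{equation}

\begin{defn}
\label{def:twist}
Let $\wt\CT$ be the following additive category. An object is an object $Y\in\CT$ together with a graded lift of $V(Y)$. A morphism is a pair $(f,a)$, where $f$ is a morphism of $\CT$ and $a$ is a graded lift of $V(f)$. Composition and addition are componentwise.

By \eqref{eq:zeta}, the pairs $(\zeta(\psi),-\eps\psi)$ form an ideal of $\wt\CT$. The \emph{twisted category} $\CT_R$ is the quotient by this ideal. We write $[f,a]$ for the class of $(f,a)$, and call $a$ the \emph{$R$-component} of the pair. Shifting complexes and gradings defines an automorphism $\Sigma$ of $\wt\CT$ and of $\CT_R$.
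\end{defn}

Different lifts of $V(Y)$ give isomorphic objects, and we often omit the lift from the notation.

\begin{rem}
\label{rem:rules}
The defining relation is $[f+\zeta(\psi),a]=[f,a+\eps\psi]$. We use the following consequences freely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $[f,a]=[f,a']$ only if $a=a'$. Given a morphism $[f,a]$ and any lift $a'$ of $V(f)$, there is a unique $f'$ with $[f,a]=[f',a']$.
\item If $V(Y)=0$ or $V(Y')=0$, then $\CT_R(Y,Y')=\CT(Y,Y')$.
\item For a vector space $U$ with lift $\wt U$, write $E\otimes\wt U$ for the object $E\otimes_KU$ with this lift. Morphisms $E\otimes\wt U\to E\otimes\wt U'$ in $\CT_R$ correspond to $R$-linear maps $\wt U\to\wt U'$. Under this correspondence, $z\otimes\psi$ becomes $\eps\psi$.
\end{enumerate}
In particular, the shifts of $E$ have endomorphism ring $R$, and the other indecomposable objects keep theirs. Hence $\CT_R$ is Krull--Schmidt.
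\end{rem}

\subsection{Lifting diagrams}
\label{ss:lifts}

An \emph{$n$-diagram} over $K$ is a functor from $\BS_n$ to finite-dimensional vector spaces that vanishes on the boundary and at all but finitely many points. We define $n$-diagrams over $R$ in the same way, with values in finitely generated free $R$-modules. Operators and the symmetric act on $n$-diagrams just as on $n$-triangles.

The $n$-diagrams over $K$ are the finite-dimensional modules over the mesh category of $\BZ\mathbb{A}_n$, which is the universal cover of the preprojective algebra of type $\mathbb{A}_n$. We need the following known fact.

\begin{prop}[See \cite{GLS}]
\label{prop:directed}
For $n\leq4$, there is no cycle of non-zero non-isomorphisms between indecomposable $n$-diagrams over $K$.
\end{prop}

For $n\leq1$ the category of $n$-diagrams is semisimple. For $n=2,3,4$ the mesh category is the repetitive category of an algebra of derived type $\mathbb{A}_1$, $\mathbb{A}_3$ or $\mathbb{D}_6$, respectively (compare \cite{Hap}). It is locally representation-finite, and its Auslander--Reiten quiver has no oriented cycles. This quiver is computed by knitting, which does not depend on the field.

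Let $n\leq4$ and let $V,W$ be indecomposable $n$-diagrams. A non-split extension of $V$ by $W$ gives a path of non-zero non-isomorphisms from $W$ to $V$. Applying this also to the summands of the syzygy of $V$, we obtain from Proposition~\ref{prop:directed} that
\begin{equation}
\label{eq:ext}
\Ext^2(V,V)=0,\qquad\text{and}\qquad\Hom(V,W)\neq0\;\Longrightarrow\;\Ext^1(V,W)=0.
\end{equation}

\begin{defn}
An $n$-diagram over $R$ is \emph{standard} if it is a direct sum of $n$-diagrams whose reductions modulo $\eps$ are indecomposable.
\end{defn}

The \emph{base lines} of $\BS_n$ are the pairwise disjoint chains $\sigma^d\{(0,1),\dots,(0,n)\}$ for $d\in\BZ$. An \emph{interval module} on a chain has value $R$ at some consecutive points, joined by identity maps, and is zero elsewhere. Between direct sums of interval modules, every morphism over $K$ clearly lifts to $R$.

\begin{lem}
\label{lem:standard}
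The following statements hold for $m,n\leq4$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{st:exist} Every $n$-diagram over $K$ has a standard lift.
\item\label{st:hom} If $\wt V$ and $\wt W$ are standard, then every morphism $V\to W$ between their reductions lifts to a morphism $\wt V\to\wt W$.
\item\label{st:vanish} If the morphism in \textup{\ref{st:hom}} vanishes on all base lines, then it has a lift that does so too.
\item\label{st:lines} The restriction of a standard $n$-diagram to a base line is a direct sum of interval modules.
\item\label{st:op} The symmetric and all operators from $m$ to $n$ preserve standard diagrams.
\end{enumerate}
\end{lem}

\begin{proof}
We work in the abelian category of finitely supported functors from $\BS_n$ to finitely generated $R$-modules that vanish on the boundary. The projective object $\wt P_y$ generated at a point $y$ takes the values $R$ and $0$, and its reduction is the corresponding projective $n$-diagram over $K$.

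\ref{st:exist}\; Let $V$ be indecomposable. Choose an exact sequence $0\to\Omega\to P\to V\to0$ with $P$ projective, and let $\wt P$ be the projective lift of $P$. Let $\wt\Omega$ be the kernel of $\wt P\to V$. Since $\eps\wt P/\eps\wt\Omega\cong V$, there is an exact sequence
\[
0\longrightarrow V\longrightarrow\wt\Omega/\eps\wt\Omega\longrightarrow\Omega\longrightarrow0
\]
of diagrams over $K$. It splits by \eqref{eq:ext}. Let $N\subseteq\wt\Omega$ be the preimage of a complement of $V$, and put $\wt V=\wt P/N$. Then $\wt V/\eps\wt V=V$, and multiplication by $\eps$ maps this isomorphically onto $\eps\wt V$. Hence the values of $\wt V$ are free.

\ref{st:hom}\; We may assume that $V$ and $W$ are indecomposable and that $\Hom(V,W)\neq0$. A projective resolution of $\wt V$ reduces to one of $V$, so $\Ext^1(\wt V,W)=\Ext^1(V,W)=0$ by \eqref{eq:ext}. Now apply $\Hom(\wt V,-)$ to $0\to W\to\wt W\to W\to0$.

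\ref{st:vanish}\; The morphism factors through the quotient $Q$ of $V$ by the subdiagram generated along the base lines. A standard lift of $Q$ vanishes on these lines. Lift the two factors by \ref{st:hom}.

\ref{st:lines}\; Let $y<y'$. The cokernel of the canonical map $\wt P_{y'}\to\wt P_y$ has free values, and its reduction has a simple top or is zero. Hence it is standard. By \ref{st:hom}, each element of the kernel of $V(y)\to V(y')$ lifts to the kernel of $\wt V(y)\to\wt V(y')$. Now decompose the restriction of $V$ to a base line into intervals, and lift their generators in this way. We obtain a morphism from a direct sum of interval modules to the restriction of $\wt V$. It is invertible modulo $\eps$, and hence invertible.

\ref{st:op}\; The symmetric is an invertible operation that commutes with reduction, so it preserves standard diagrams. Every operator is a composite of a surjective one and an injective one. For an operator $f$, the formula $g(l)=\max\{i\mid f(i)\leq l\}$ defines an operator $g$ that is right adjoint to $f$. Consequently, the functor $g^*$ is left adjoint to $f^*$, both over $K$ and over $R$.

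If $f$ is surjective, then $fg$ is the identity and $f^*$ is fully faithful. Thus $f^*$ preserves indecomposable diagrams over $K$, and so it preserves standard diagrams. If $f$ is injective, then $g$ is surjective. Let $\wt V$ be standard, and let $\wt W$ be a standard lift of $W=f^*V$. Then $g^*\wt W$ is standard. By \ref{st:hom}, the map
\[
\Hom(\wt W,f^*\wt V)=\Hom(g^*\wt W,\wt V)\longrightarrow\Hom(g^*W,V)=\Hom(W,W)
\]
is surjective. A preimage of the identity is an isomorphism $\wt W\cong f^*\wt V$.
\end{proof}

\subsection{A triangulation of order \texorpdfstring{$4$}{4}}
\label{ss:four}

Fix a triangulation of order $4$ on $\CT$, as provided by Proposition~\ref{prop:algebraic}. If $F$ is an $n$-triangle in $\CT$, then $V_dF=V_0F\sigma^{-d}$, and $V_0F$ is an $n$-diagram over $K$. Therefore an $n$-triangle in $\wt\CT$ is the same as a pair $(F,\wt V)$, where $F$ is an $n$-triangle in $\CT$ and $\wt V$ is a lift of $V_0F$. Morphisms have a similar description. The base of $(F,\wt V)$ records the base of $F$ and the restrictions of $\wt V$ to the base lines.

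\begin{defn}
\label{def:dist}
Let $n\leq4$. An $n$-triangle $(F,\wt V)$ in $\wt\CT$ is \emph{standard} if $F$ is distinguished and $\wt V$ is standard. An $n$-triangle in $\CT_R$ is \emph{distinguished} if it is isomorphic to the image of a standard one.
\end{defn}

\begin{thm}
\label{thm:four}
Definition~\textup{\ref{def:dist}} gives a triangulation of order $4$ on $\CT_R$. In particular, the category $\CT_R$ is triangulated.
\end{thm}

\begin{proof}
\ref{HT1}\; This follows from the same axiom for $\CT$ and Lemma~\ref{lem:standard}\ref{st:op}.

\ref{HT2}\; Consider a chain of $n$ objects in $\CT_R$. Applying $V_d$ gives a chain of vector spaces, which is a direct sum of intervals. By Remark~\ref{rem:rules}(i), we can represent the given morphisms by pairs whose $R$-components form a direct sum of interval modules in each degree $d$. We thus obtain a chain in $\wt\CT$.

Its underlying chain in $\CT$ is the base of a distinguished $n$-triangle $F$. Let $\wt V$ be a standard lift of $V_0F$. On each base line we now have two lifts of the same chain of vector spaces. Both are direct sums of interval modules, by Lemma~\ref{lem:standard}\ref{st:lines}, so the identity lifts to an isomorphism between them. Hence our chain is isomorphic to the base of $(F,\wt V)$. Transporting $(F,\wt V)$ along this isomorphism gives the required $n$-triangle.

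\ref{HT3}\; Let $(F,\wt V)$ and $(F',\wt V')$ be standard, and let $\eta$ be a morphism in $\CT_R$ between their bases. By Lemma~\ref{lem:standard}\ref{st:lines}, the morphism $V(\eta)$ of chains of graded vector spaces lifts to a morphism $a$ of chains of $R$-modules. Write $\eta_j=[f_j,a_j]$ for each $j$. The failure of the pairs $(f_j,a_j)$ to commute with an arrow of the base has the form $(\zeta(\psi),-\eps\psi)$. Its $R$-component is zero, so $\psi=0$. Thus $f$ is a morphism between the bases of $F$ and $F'$ in $\CT$.

Extend $f$ to a morphism $g\colon F\to F'$, and lift $V_0(g)$ to $b\colon\wt V\to\wt V'$ by Lemma~\ref{lem:standard}\ref{st:hom}. On the base lines we have $b=a+\eps\psi$, where $\psi$ is a morphism of chains of graded vector spaces. Hence $[g,b]$ restricts on the bases to
\[
[f,a+\eps\psi]=\eta+[\zeta(\psi),0].
\]
By \eqref{eq:zeta}, the family $\zeta(\psi)$ is a morphism of bases in $\CT$. Extend it to $g'\colon F\to F'$. Then $V_0(g')$ vanishes on all base lines, so it has a lift $b'$ that vanishes there, by Lemma~\ref{lem:standard}\ref{st:vanish}. The morphism $[g,b]-[g',b']$ extends $\eta$.
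\end{proof}

\begin{prop}
\label{prop:split}
If $R$ is split, then $\CT_R$ is triangle equivalent to $\CT$, and is hence of order $N$ for every $N$.
\end{prop}

\begin{proof}
Use a section to view $R$ as a $K$-algebra. Send $Y\in\CT$ to the object with lift $V(Y)\otimes_KR$, and send $f$ to $[f,V(f)\otimes_KR]$. This functor commutes with $\Sigma$, and it is an equivalence by Remark~\ref{rem:rules}(i). It preserves distinguished triangles, because $V\otimes_KR$ is standard for every $2$-diagram $V$.
\end{proof}

\section{A geometric perspective on the higher axioms}
\label{sec:obstructions}

From now on, $\CT_R$ carries the triangulation of Theorem~\ref{thm:four}. We show that its higher triangles produce lifts of linear-algebraic configurations from $K$ to $R$. After some preparation in Subsection~\ref{ss:two-term}, we treat order $5$ in Subsection~\ref{ss:five}, order $6$ in Subsection~\ref{ss:six}, and cartesian $n$-triangles in Subsection~\ref{ss:existence}.

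\subsection{Two-term objects}
\label{ss:two-term}

The functor $H^*(-\otimes_\Lambda K)$ annihilates $z$, so it is defined on $\CT_R$. It is homological there, by Definition~\ref{def:dist}.

\begin{notn}
For $Y\in\CT_R$, we put $P(Y)=H^{-1}(Y\otimes_\Lambda K)$ and $I(Y)=H^0(Y\otimes_\Lambda K)$. The sequence $0\to K\to\Lambda\to K\to0$ gives a natural connecting map $\varphi\colon P(Y)\to I(Y)$.
\end{notn}

An object $Y$ is \emph{two-term} if $H^*(Y\otimes_\Lambda K)$ is concentrated in degrees $-1$ and $0$. In that case $Y$ is a direct sum of copies of $E$, $\Sigma X$ and $X$, which account for the image, the kernel and the cokernel of $\varphi$, respectively. Furthermore, the space $V_0(Y)$ is naturally identified with the image of $\varphi$.

Cones of morphisms in $\add X$ are almost functorial.

\begin{lem}
\label{lem:ghost}
For a morphism $g\colon G\to G'$ in $\add X$, let $C(g)$ be its mapping cone, equipped with any lift.
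\begin{enumerate}[label=\textup{(\roman*)}]
\item The \emph{canonical triangle} $G\xrightarrow{g}G'\xrightarrow{\iota_g}C(g)\xrightarrow{\pi_g}\Sigma G$ is distinguished in $\CT_R$.
\item Consider a commutative square from $g$ to another morphism $h$ in $\add X$, and let $c\colon C(g)\to C(h)$ be the induced chain map. Any morphism of $\CT_R$ that completes the square to a morphism of canonical triangles is $[c,a]$ for a unique lift $a$ of $V(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i)\; The associated $2$-diagram is supported at a single point, so each of its lifts is standard.

(ii)\; By Remark~\ref{rem:rules}, it suffices to show that a morphism $r\colon C(g)\to C(h)$ in $\CT$ with $r\iota_g=0$ and $\pi_hr=0$ lies in the image of $\zeta$. Both $g$ and $h$ are direct sums of morphisms of the four types $1\colon X\to X$, $x\colon X\to X$, $0\to X$ and $X\to0$. We may assume that each is of one such type. If $C(g)=X$ or $C(h)=\Sigma X$, then $\iota_g$ or $\pi_h$ is invertible and $r=0$. There are no non-zero morphisms $\Sigma X\to X$. The morphisms $\iota'\colon E\to X$ and $\pi'\colon\Sigma X\to E$ are excluded, as $\iota'\iota\neq0$ and $\pi\pi'\neq0$. Finally, an endomorphism $r$ of $E$ with $r\iota=0$ is a multiple of $z$.
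\end{proof}

\subsection{Kronecker modules and order \texorpdfstring{$5$}{5}}
\label{ss:five}

We attach a chain of five objects to a Kronecker module.

\begin{setup}
\label{setup:kronecker}
Let $\alpha,\beta\colon U\to A$ be linear maps between finite-dimensional vector spaces, with $\beta$ injective. Fix lifts $\wt U$ and $\wt A$. Let $B(\alpha,\beta)$ be the chain $F_1\to\cdots\to F_5$ with
\begin{gather*}
F_1=X\otimes A,\qquad F_2=F_3=X\otimes(A\oplus A),\\
F_4=\bigl[X\otimes U\xrightarrow{x\binom{\alpha}{\beta}}X\otimes(A\oplus A)\bigr],\qquad F_5=\bigl[X\otimes U\xrightarrow{x\beta}X\otimes A\bigr].
\end{gather*}
The first two morphisms are $v\mapsto(v,0)$ and $(v,v')\mapsto(xv,\,xv+v')$. The third is the inclusion in degree $0$. The fourth is the identity in degree $-1$ and the second projection in degree $0$. Both $V_0(F_4)$ and $V_0(F_5)$ are identified with $U$. We give them the lift $\wt U$, and we give the fourth morphism the identity as $R$-component.

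Let $C$ be the mapping cone of $F_1\to F_3$, which is the morphism $v\mapsto(xv,xv)$. We give $V_0(C)\cong A$ the lift $\wt A$. There are morphisms
\[
e_1\colon E\otimes\wt U\longrightarrow F_4\qquad\text{and}\qquad e_2\colon E\otimes\wt A\longrightarrow C
\]
that are given in degree $0$ by $\binom\alpha\beta$ and by the diagonal, respectively. Their components in degree $-1$ and their $R$-components are identities.
\end{setup}

Call a $5$-triangle $F$ with base $B(\alpha,\beta)$ \emph{admissible} if its triangles \eqref{eq:face} are distinguished and the one for $(i,j)=(1,3)$ is canonical, so that $F(1,3)=C$. The last condition can always be arranged by an isomorphism that is the identity on the base.

\begin{prop}
\label{prop:kronecker}
Let $F$ be admissible. Then there are lifts $\wt\alpha,\wt\beta\colon\wt U\to\wt A$ of $\alpha$ and $\beta$ with the following property. Let $t\in K$, and let $T_1\in\End_R(\wt U)$ lift multiplication by $t$. Suppose that $\theta$ is an endomorphism of $F$ that equals $t$ on $F_1,F_2,F_3$ and $[t,T_1]$ on $F_4,F_5$. Then $\theta$ equals $[t,T_2]$ on $C$ for some $T_2\in\End_R(\wt A)$, and there is a lift $T_1'\in\End_R(\wt U)$ of $t$ such that
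\[
T_2\,\wt\alpha=\wt\alpha\,T_1'\qquad\text{and}\qquad T_2\,\wt\beta=\wt\beta\,T_1'.
\]
\end{prop}

\begin{proof}
The form of $\theta$ on $C$ is given by Lemma~\ref{lem:ghost}. It follows that $\theta e_1=e_1T_1$ and $\theta e_2=e_2T_2$.

\emph{Step 1: reduction modulo $x$.} Write $P(i,j)$ and $I(i,j)$ for the values of $P$ and $I$ on $F(i,j)$. For $i\leq3$, the object $F(i,j)$ is two-term and there is an exact sequence
\[
0\to P(F_j)\to P(i,j)\to I(F_i)\to I(F_j)\to I(i,j)\to0.
\]
The map $I(F_1)\to I(F_2)$ is $v\mapsto(v,0)$, the map $I(F_2)\to I(F_3)=I(F_4)$ is $(v,v')\mapsto(0,v')$, and $I(F_4)\to I(F_5)$ is the second projection. Together with the naturality of $\varphi$, this gives the following facts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The arrows from $F_4$ and $C$ identify each of $P(2,4)$, $P(1,5)$ and $P(2,5)$ with $P(F_4)\oplus P(C)=U\oplus A$. In particular, $\theta$ acts as $t$ on these three spaces.
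\item We have $I(2,4)=A$ with $\varphi(u,v)=\alpha u+v$, and $I(1,5)=A$ with $\varphi(u,v)=\beta u+v$.
\item We have $I(2,5)=0=I(3,5)$, so $F(2,5)$ and $F(3,5)$ lie in $\add\Sigma X$.
\item The map $P(2,5)\to P(\Sigma F_2)$ has kernel $U$, and $P(2,5)\to P(3,5)$ has kernel $A$.
\end{enumerate}
For the second part of (d), note that $C\to F(3,5)$ factors through $F(3,3)=0$, while $P(F_5)\to P(3,5)$ is injective.

\emph{Step 2: the lifts.} Let $(Z,\mu)$ be either $(F(2,4),\alpha)$ or $(F(1,5),\beta)$. Let $e_1^Z$ and $e_2^Z$ be the composites of $e_1$ and $e_2$ with the arrows to $Z$. By (b), the morphism $e_2^Z$ induces an isomorphism on $V_0$, and $\varphi$ is surjective with kernel $\{(u,-\mu u)\mid u\in U\}$. Hence there is a decomposition
\[
Z\cong(E\otimes\wt A)\oplus(\Sigma X\otimes U)
\]
in which $e_2^Z$ is the inclusion of the first summand, and the second summand induces the map $u\mapsto(u,-\mu u)$ on $P$. Since $(u,0)=(0,\mu u)+(u,-\mu u)$, we have
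\[
e_1^Z=\begin{pmatrix}\wt\mu\\ \pi\otimes1\end{pmatrix}
\]
for a lift $\wt\mu\colon\wt U\to\wt A$ of $\mu$. This defines $\wt\alpha$ and $\wt\beta$, independently of $\theta$.

By (a) and the equation $\theta e_2=e_2T_2$, the component of $\theta$ at $Z$ has the form
\[
\theta_Z=\begin{pmatrix}T_2&\pi'\otimes\gamma\\0&t+x\gamma'\end{pmatrix}
\]
for linear maps $\gamma\colon U\to A$ and $\gamma'\colon U\to U$. As $\pi'\pi=z$, the first row of the equation $\theta_Ze_1^Z=e_1^ZT_1$ reads
\begin{equation}
\label{eq:row}
T_2\,\wt\mu+\eps\gamma=\wt\mu\,T_1.
\end{equation}

\emph{Step 3: the action on $F(2,5)$.} By (c), the $\Lambda$-module $N=\CT_R(\Sigma X,F(2,5))$ is free with $N/xN=U\oplus A$. By (a), the morphism $\theta$ acts on $N$ as $t+xD$ for a linear endomorphism $D$ of $U\oplus A$. The arrow $F(2,5)\to\Sigma F_2$ commutes with $\theta$, and $\theta=t$ on $\Sigma F_2$. By (d), the image of $D$ therefore lies in $U$.

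Next let $N'=\CT_R(\Sigma X,F(3,5))$, which is also free. Since $\theta=t$ on $\Sigma F_3$, the endomorphism $\theta-t$ of $N'$ takes values in the image of $\CT_R(\Sigma X,F_5)$. This module is annihilated by $x$, because $F_5\in\add(E\oplus X)$. Hence $\theta$ acts as $t$ on $xN'$. By (d), an element of $N$ lifting $v\in A$ maps into $xN'$. It follows that $xD(0,v)$ maps to zero in $N'$, and so $D(0,v)\in A$ by (d) again. Altogether, there is a linear map $D_U\colon U\to U$ with
\[
D(u,v)=(D_Uu,0).
\]

\emph{Step 4: comparison.} The arrow $Z\to F(2,5)$ commutes with $\theta$. We evaluate this on the summand $\Sigma X\otimes U$, use $\pi\pi'=x$, and compare the coefficients of $x$. This gives
\[
D(u,-\mu u)=(0,\gamma u)+(\gamma'u,-\mu\gamma'u).
\]
Therefore $\gamma'=D_U$ and $\gamma=\mu D_U$. Now \eqref{eq:row} becomes $T_2\wt\mu=\wt\mu(T_1-\eps D_U)$. The map $D_U$ does not depend on the choice of $Z$, so $T_1'=T_1-\eps D_U$ has the required properties.
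\end{proof}

\begin{thm}
\label{thm:five}
If $\CT_R$ is of order $5$, then $R$ is commutative.
\end{thm}

\begin{proof}
As $\eps R$ is central, the commutator of two elements of $R$ depends only on their images $s,t\in K$. We may assume that $s\neq0$. In Setup~\ref{setup:kronecker}, take $\wt U=\wt A=R$, $\alpha=1$ and $\beta=s$. By \ref{HT1} and \ref{HT2}, there is a distinguished $5$-triangle $F$ with base $B(1,s)$ that is admissible.

Choose a lift $T_1\in R$ of $t$. The morphisms $t,t,t,[t,T_1],[t,T_1]$ form an endomorphism of the base, which extends to $F$ by \ref{HT3}. In Proposition~\ref{prop:kronecker}, the element $\wt\alpha$ is a unit, and we obtain
\[
T_1'\,\wt\alpha^{-1}\wt\beta=\wt\alpha^{-1}T_2\,\wt\beta=\wt\alpha^{-1}\wt\beta\,T_1'.
\]
Thus a lift of $t$ commutes with a lift of $s$.
\end{proof}

\subsection{Projective planes and order \texorpdfstring{$6$}{6}}
\label{ss:six}

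By \emph{lines} and \emph{planes} we mean subspaces of $K^3$ of dimension $1$ and $2$. A \emph{lift} of a set of lines and planes assigns to each member $L$ a free direct summand $\wt L\subseteq R^3$ with reduction $L$, in such a way that $L\subseteq L'$ implies $\wt L\subseteq\wt L'$. The next lemma is von Staudt's argument.

\begin{lem}
\label{lem:staudt}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the set of all lines and planes has a lift, then $R$ is split.
\item If every finite set of lines and planes has a lift, then $R$ is commutative.
\end{enumerate}
\end{lem}

\begin{proof}
(i)\; A lifted plane is the sum of the lifts of any two distinct lines in it. After a change of basis that is trivial modulo $\eps$, the lines spanned by $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$ lift to the submodules spanned by the same vectors.

The lift of the line through $(1,s,t)$ has a unique generator $(1,s',t')$. For fixed $s$, all these lines lie in one plane containing $(0,0,1)$, so $s'=\rho(s)$ depends only on $s$. Likewise, $t'=\rho'(t)$ depends only on $t$. Both $\rho$ and $\rho'$ fix $0$ and $1$.

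The plane through $(1,0,0)$ and $(1,1,t)$ lifts to the set of vectors $(y_1,y_2,\rho'(t)y_2)$. The plane contains $(1,s,ts)$, so $\rho'(ts)=\rho'(t)\rho(s)$. Putting $t=1$ shows that $\rho'=\rho$, and then $\rho$ is multiplicative.

The line through $(0,1,1)$ lies in the planes $y_1=0$ and $y_2=y_3$, so it lifts to $(0,1,1)R$. The plane through $(1,0,t)$ and $(0,1,1)$ contains $(1,s,s+t)$, which gives $\rho(s+t)=\rho(s)+\rho(t)$. Hence $\rho$ is a section of $R\to K$ and a ring homomorphism.

(ii)\; For given $s,t\in K$, the derivation of $\rho(t)\rho(s)=\rho(ts)=\rho(s)\rho(t)$ involves only finitely many lines and planes.
\end{proof}

\begin{thm}
\label{thm:six}
The category $\CT_R$ is of order $6$ if and only if $R$ is split.
\end{thm}

\begin{proof}
One implication is Proposition~\ref{prop:split}. Suppose that $\CT_R$ is of order $6$. In Setup~\ref{setup:kronecker}, take $\wt U=R^2$ and $\wt A=R^3$, with
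\[
\alpha(u_1,u_2)=(u_1,u_2,0)\qquad\text{and}\qquad\beta(u_1,u_2)=(0,u_1,u_2).
\]
The only endomorphisms of this Kronecker module are scalars. Fix a distinguished $5$-triangle $F$ with base $B(\alpha,\beta)$ that is admissible.

For each line or plane $L\subseteq A$, choose a distinguished $6$-triangle $F^L$ with base
\[
X\otimes L\lhook\joinrel\longrightarrow F_1\longrightarrow F_2\longrightarrow F_3\longrightarrow F_4\longrightarrow F_5.
\]
The face of $F^L$ that omits the index $1$ is distinguished and has the same base as $F$. By \ref{HT3} the identity of the base extends to a morphism between them, and this is invertible by the five lemma for the triangles \eqref{eq:face}. After replacing $F^L$ by an isomorphic $6$-triangle, we may thus assume that this face equals $F$. We may also assume that the triangle \eqref{eq:face} on $X\otimes L\to F_3$ is canonical. Its third object is $F^L(1,4)$, whereas $F^L(2,4)=C$.

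By Lemma~\ref{lem:ghost}, the arrow $F^L(1,4)\to C$ has the form $[c_L,a_L]$, where $c_L$ is the induced chain map and $a_L$ lifts the inclusion $L\subseteq A$. Let $\wt L\subseteq R^3$ be the image of $a_L$.

Suppose that $L\subseteq L'$. This inclusion and the identities of $F_1,\dots,F_5$ form a morphism of bases, which extends to $\theta\colon F^L\to F^{L'}$. Its restriction to $F$ is the identity on the base, so Proposition~\ref{prop:kronecker} applies with $t=1$. The resulting pair $(T_1',T_2)$ is an endomorphism of $(\wt\alpha,\wt\beta)$ that lifts the identity. Hence it differs from the identity by $\eps$ times an endomorphism of $(\alpha,\beta)$. It follows that $T_2$ is multiplication by a central unit of $R$.

By Lemma~\ref{lem:ghost}, the component of $\theta$ at $(1,4)$ is $[c,a]$ with $c$ the induced chain map. As $c_{L'}c=c_L$, the naturality of $\theta$ gives $T_2\,a_L=a_{L'}\,a$. Therefore $\wt L\subseteq\wt L'$. We have lifted the set of all lines and planes, so $R$ is split by Lemma~\ref{lem:staudt}(i).
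\end{proof}

\subsection{Chains without a cartesian diagram of cones}
\label{ss:existence}

We finally show that incidences can also be detected within a single $n$-triangle.

\begin{thm}
\label{thm:existence}
Let $L_1,\dots,L_r$ be lines and planes that span $W=K^3$, and suppose that this set has no lift. Then there is a chain of $2r$ objects in $\CT_R$ that is not the base of any cartesian $2r$-triangle. Such a set exists if $R$ is not commutative, or if $K$ is finite and $R$ is not split.
\end{thm}

\begin{proof}
The last claim follows from Lemma~\ref{lem:staudt}. For $1\leq l\leq r$, put $l^*=2r+1-l$ and
\[
G_l=X\otimes(L_1\oplus\cdots\oplus L_l),\qquad G_{l^*}=X\otimes(L_1\oplus\cdots\oplus L_{l-1}\oplus W).
\]
Join $G_1,\dots,G_r$ by the inclusions and $G_{r+1},\dots,G_{2r}$ by the projections. Let $G_r\to G_{r+1}$ be given by
\[
(v_1,\dots,v_r)\longmapsto\bigl(v_1,\dots,v_{r-1},\,x(v_1+\cdots+v_r)\bigr).
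\]
Suppose that this chain is the base of a cartesian $2r$-triangle $F$. We construct a lift of $\{L_1,\dots,L_r\}$.

We may assume that all the triangles \eqref{eq:face} of $F$ are canonical. By Lemma~\ref{lem:ghost}, the arrows between the cones $F(i,j)$ are then the induced chain maps, equipped with $R$-components. These $R$-components form a commutative diagram of lifts, by Remark~\ref{rem:rules}(i).

For $l\leq m$, the cone $F(m,l^*)$ contains the subcomplex
\[
D_{l,m}=\bigl[X\otimes(L_l\oplus\cdots\oplus L_m)\xrightarrow{\;x\cdot\mathrm{sum}\;}X\otimes W\bigr]
\]
with contractible quotient. We identify the two. The induced chain maps become the inclusions among the $D_{l,m}$, and $V_0(D_{l,m})=L_l+\cdots+L_m$. Identify the lift attached to $D_{1,r}$ with $R^3$, and let $\wt L_l\subseteq R^3$ be the image of the lift attached to $D_{l,l}$.

Let $l<m$, and suppose that one of $L_l,L_m$ is a line $wK$ and that the other is a plane containing $w$. Consider the Mayer--Vietoris triangle
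\[
F(l,m^*)\xrightarrow{\;u\;}Y=D_{m,m}\oplus D_{l,l}\xrightarrow{\;v=[c,a]\;}D_{l,m}\xrightarrow{\;\delta\;}\Sigma F(l,m^*),
\]
where $c$ is the difference of the two inclusions. The morphism $G_l\to G_{m^*}$ is a split monomorphism, so $F(l,m^*)\in\add X$. Hence $u$ and $\delta$ are morphisms of $\CT$, and $(u,c,\delta)$ is distinguished in $\CT$ by Example~\ref{ex:cones}.

Choose a lift $a_0$ of $V(c)$ that is a direct sum of an isomorphism and a zero map, and put $v_0=[c,a_0]$. Then $(u,v_0,\delta)$ is the image of a standard $2$-triangle, so it is distinguished in $\CT_R$. The triangles $(u,v,\delta)$ and $(u,v_0,\delta)$ have the same third morphism. Thus there is an automorphism $\theta$ of $Y$ with $\theta u=u$ and $v=v_0\theta$. It follows that $\theta-1=hv_0$ for some $h\colon D_{l,m}\to Y$, and so
\begin{equation}
\label{eq:vv}
v=v_0+v_0hv_0.
\end{equation}

The vector $(w,w)\in V_0(Y)$ lies in the kernel of $V(c)$, so it has a lift $y$ with $a_0y=0$. Let $e=[f,y]\colon E\to Y$, where the chain map $f$ is given by $(w,w)$ in both degrees. The chain map $cf$ is zero in degree $0$, and therefore $v_0e=[cf,0]=g\pi$ for some $g\colon\Sigma X\to D_{l,m}$. Since $Y\in\add(E\oplus X)$, we can write $hg=e'\pi'$ for some $e'=[f',y']\colon E\to Y$. By \eqref{eq:vv},
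\[
ve=v_0e+v_0e'\pi'\pi=v_0e+v_0e'z.
\]
Now $e'z=[0,\eps y']$, and $v_0e'z=ve'z$ by \eqref{eq:zeta}. Hence $v\circ[f,y-\eps y']=[cf,0]$, which means that $a(y-\eps y')=0$.

The two components of $y-\eps y'$ thus have the same image in the lift attached to $D_{l,m}$, and so in $R^3$. This image lifts $w$ and lies in $\wt L_l\cap\wt L_m$. Consequently, the lifted line is contained in the lifted plane. We have constructed a lift of $\{L_1,\dots,L_r\}$, contrary to our assumption.
\end{proof}

\section{Examples of triangulated categories of finite order}
\label{sec:examples}

We now choose the ring $R$. If a field $k$ is contained in the centre of $R$, then $\CT_R$ is $k$-linear, with $\lambda\in k$ acting as $[\lambda,\lambda]$. Our first example proves Theorem~\ref{thmx:A}.

\begin{example}
\label{ex:star}
Let $k$ be any field and let $K=k(s,t)$. Equip $R=K\oplus K\eps$ with the product
\[
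(f+g\eps)(f'+g'\eps)=ff'+\Bigl(fg'+gf'+\frac{\partial f}{\partial s}\,\frac{\partial f'}{\partial t}\Bigr)\eps.
\]
This is associative, since a cup product of two derivations is a Hochschild cocycle. The field $k$ and the element $\eps$ are central, whereas $st-ts=\eps$. Hence $\CT_R$ is a $k$-linear Krull--Schmidt triangulated category. It is of order $4$ by Theorem~\ref{thm:four}, and it is not of order $5$ by Theorem~\ref{thm:five}.

The failure is explicit. Consider the chain $B(1,s)$, which has the shape
\[
X\longrightarrow X^2\longrightarrow X^2\longrightarrow E\oplus X\longrightarrow E.
\]
Its automorphism given by $t$ does not extend to any $5$-triangle on this base whose triangles \eqref{eq:face} are distinguished.

If $k$ has characteristic $p>0$, then $k(s^p,t^p)$ is central in $R$, and $\CT_R$ is Hom-finite over this field.
\end{example}

\begin{example}
\label{ex:witt}
Let $p$ be a prime, and take $K=\mathbb{F}_p$, $R=\BZ/p^2$ and $\eps=p$. Then all groups of morphisms in $\CT_R$ are finite. The category is of order $4$, but not of order $6$, by Theorems~\ref{thm:four} and \ref{thm:six}.

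For $p=2$, the seven lines and seven planes of $\mathbb{F}_2^3$ form the Fano configuration. By Lemma~\ref{lem:staudt}(i) and Theorem~\ref{thm:existence}, there is a chain of $28$ objects in $\CT_{\BZ/4}$ that is not the base of a cartesian $28$-triangle.
\end{example}

The same phenomena occur in very small extriangulated categories.

\begin{example}
\label{ex:extri}
The two-term objects form an extension-closed subcategory of $\CT_R$, and hence an extriangulated category \cite{NP}. It has just three indecomposable objects, namely $X$, $E$ and $\Sigma X$. In the setting of Example~\ref{ex:star}, the cones of all composites in $B(1,s)$ are two-term. Thus $B(1,s)$ is a five-step filtration by inflations in this subcategory, and the extension property (R0) has no analogue for it.
\end{example}

\begin{rem}
We do not settle the following questions.
\begin{enumerate}[label=\textup{(\roman*)}]
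\item Is every triangulated category of order $3$, and does order $3$ imply order $4$? By Theorem~\ref{thm:four}, the categories $\CT_R$ cannot decide this.
\item Is the category of Example~\ref{ex:witt} of order $5$? If so, then order $5$ does not imply order $6$.
\item Does Theorem~\ref{thm:existence} remain true, for some longer chain, if only the two-dimensional faces of the $n$-triangle are required to be distinguished?
\end{enumerate}
\end{rem}

\end{document}
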